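# On the pivotality of fusion 2-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the 2-category of module categories over a fusion category is planar pivotal. For a modular category, the criterion involves only its anyon condensations. We construct fusion 2-categories which admit no pivotal structure, although each is the Deligne product of two planar pivotal ones and the completion of a spherical prefusion 2-category. The failure cannot be repaired by passing to a cover, so the sphericalization of fusion 1-categories has no analogue here. Finally, we characterize the Witt classes containing a modular category whose spherical structure extends to all of its module categories. These classes form a Galois-stable subgroup of the Witt group, which contains every pseudo-unitary class.

## 1. Introduction and summary of results

Douglas and Reutter's state sum for oriented 4-manifolds takes as input a spherical fusion 2-category [DR]. It is therefore natural to ask which fusion 2-categories admit such a structure. This is the 2-categorical form of the pivotality problem of Etingof, Nikshych and Ostrik [ENO]. We study its first layer, which does not involve the monoidal structure.

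**Definition 1.1.** A *planar pivotal structure* on a 2-category with adjoints is a family of 2-isomorphisms $j_f:f\Rightarrow f^{**}$, natural in the 1-morphism $f$ and compatible with composition and identities.

The existence of such a structure is invariant under equivalence. Every pivotal or spherical fusion 2-category in the sense of [DR] is in particular planar pivotal.

We work over $\mathbb C$. For a fusion category $\mathcal A$, write $\mathbf{Mod}(\mathcal A)$ for the 2-category of its finite semisimple module categories. Every finite semisimple 2-category is a direct sum of these, and $\mathbf{Mod}(\mathcal B)$ is a fusion 2-category when $\mathcal B$ is braided [DR]. Call a pivotal structure on $\mathcal A$ *extendable* if it is the restriction of a planar pivotal structure on $\mathbf{Mod}(\mathcal A)$.

In §2, Theorem 1 identifies extendability with the triviality of the twist on all Lagrangian algebras in the Drinfeld centre. Corollary 2.3 shows that it passes to subcategories and quotients.

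Section 3 treats modular categories. Theorem 2 says that the spherical structure extends exactly when it descends to every condensation and is preserved by every equivalence between condensations. Theorem 3 decides which Witt classes contain such a category, and shows that they form a subgroup.

Examples occupy §4. By Theorem 4, a product of two suitable symplectic quantum group categories has no extendable pivotal structure, although each factor has one. Corollary 4.1 shows that the resulting fusion 2-category has no pivotal cover, and that non-pivotal examples occur in every Witt class.

**Remark 1.2.** The closest earlier work is that of Lin and Zheng [LZ], who constructed a fusion 1-category $\mathcal C$ with no pivotal structure; see also [LWZ]. The bare existence of a non-pivotal fusion 2-category can be deduced from their theorem, because $\mathcal C\boxtimes\mathcal C^{\mathrm{mop}}$ is an endomorphism category in $\mathbf{Mod}(\mathcal Z(\mathcal C))$. The idea of using a Galois conjugate to spoil the dimension of an algebra is theirs, and we use it in §4.

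Their example, like every fusion category, has a spherical double cover [ENO, Remark 3.1]. What we add is the exact criterion, the absence of any cover in the 2-categorical setting, and the description of the good Witt classes. Section 2 builds on [FRS, CR] and on Schaumann's relation between module traces and symmetric Frobenius algebras [Sc]. ◇

**Remark 1.3.** Our negative results exclude pivotal and spherical structures in the full sense of [DR]. Our positive results produce planar pivotal structures only. We do not settle whether every braided fusion 1-category is pivotal. ◇

## 2. Pivotal semisimple 2-categories

We model $\mathbf{Mod}(\mathcal A)$ as the 2-category of separable algebras and bimodules in $\mathcal A$, so that $\operatorname{End}(\mathbf 1)=\mathcal A$. An algebra $Q$ is *connected* if $\hom(\mathbf 1,Q)=\mathbb C$. The connected separable algebras are exactly the internal endomorphism algebras $\underline{\operatorname{End}}(m)$ of simple objects in indecomposable module categories [Os]. In particular, every separable algebra is Morita equivalent to a product of connected ones.

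### 2.1. Symmetric algebras

Let $(Q,\mu,\eta)$ be connected and separable, and let $\epsilon:Q\to\mathbf 1$ be the unique map with $\epsilon\eta=1$. Then $Q$ is simple as a right $Q$-module. The pairing $\epsilon\mu$ defines a nonzero module map from $Q$ to its dual. This map is injective, and hence invertible by comparison of lengths. Thus $Q$ is a Frobenius algebra, and its Frobenius form is unique up to scale.

Suppose that $\mathcal A$ is pivotal. The pairing of a Frobenius algebra then gives two isomorphisms $Q\to Q^*$. Their ratio is the *Nakayama automorphism*, and $Q$ is *symmetric* if this is the identity. The following is a version of [FRS, §3].

**Lemma 2.1.** *A connected separable algebra $Q$ in a pivotal fusion category is symmetric if and only if $\dim Q\neq0$.*

*Proof.* Let $t:Q\to\mathbf 1$ be the partial trace of $\mu$. Since $t\eta=\dim Q$, we have $t=(\dim Q)\,\epsilon$. By associativity, the diagram for $t\mu$ is a $Q$-circle with two legs attached on the outside. It is invariant under rotation, so $t\mu$ is a symmetric pairing. If $\dim Q\neq0$, then $\epsilon\mu$ is symmetric too.

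Conversely, let $\Delta$ be the Frobenius comultiplication. The Frobenius structure identifies the space of bimodule maps $Q\to Q\otimes Q$ with $\hom(Q,\mathbf 1)=\mathbb C$. The splitting of $\mu$ is therefore a multiple of $\Delta$, and so $\mu\Delta=\beta\,\mathrm{id}$ with $\beta\neq0$. Now $\beta=\epsilon\mu\Delta\eta$ is the pairing evaluated on its own copairing. When $Q$ is symmetric, this equals $\dim Q$. ∎

In a planar pivotal semisimple 2-category, a 1-morphism $f$ between simple objects has a scalar dimension $\dim f$, obtained by closing an $f$-loop on the right. This dimension is multiplicative under composition.

**Lemma 2.2.** *If $f$ is simple, then $\dim f\neq0$.*

*Proof.* By adjunction, $\hom(\mathrm{id},ff^*)$ and $\hom(ff^*,\mathrm{id})$ are one-dimensional. They are spanned by the cup and the cap. The 1-morphism $\mathrm{id}$ is a simple object of a semisimple category, so the composite of these two maps is nonzero. ∎

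### 2.2. A criterion for extendability

A pivotal structure on $\mathcal A$ induces one on $\mathcal Z(\mathcal A)$, and hence a twist $\theta$. The forgetful functor $F:\mathcal Z(\mathcal A)\to\mathcal A$ is pivotal and faithful. We use three known facts.

1. Separable symmetric Frobenius algebras in $\mathcal A$, normalized so that $\mu\Delta=\mathrm{id}$, form a planar pivotal 2-category together with their bimodules. The structure on $\operatorname{End}(\mathbf 1)$ is the given one [CR].
2. Lagrangian algebras $L(\mathcal M)\in\mathcal Z(\mathcal A)$ correspond bijectively to indecomposable module categories $\mathcal M$ [DMNO]. There is an isomorphism of algebras [Sh]
$$F(L(\mathcal M))\cong\prod_{m\in\operatorname{Irr}\mathcal M}\underline{\operatorname{End}}(m).$$
3. The Nakayama automorphism of a commutative Frobenius algebra is its twist, up to inversion [FFRS]. Indeed, rotating the pairing amounts to precomposing it with one braiding and one curl, and commutativity removes the braiding.

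**Theorem 1.** *For a pivotal structure on a fusion category $\mathcal A$, the following are equivalent:*

*(a) it is extendable;*

*(b) every connected separable algebra in $\mathcal A$ has nonzero dimension;*

*(c) every Lagrangian algebra in $\mathcal Z(\mathcal A)$ has trivial twist.*

*Proof.* Assume (a), and let $Q$ be connected and separable. The bimodule $f={}_{\mathbf 1}Q_Q$ is a simple 1-morphism between simple objects. Since $Q$ is Frobenius, $f^*\cong{}_QQ_{\mathbf 1}$, and so $ff^*\cong Q$. By Lemma 2.2,
$$\dim Q=\dim f\cdot\dim f^*\neq0.$$

Assume (b). By Lemma 2.1, every connected separable algebra is symmetric, and its form can be rescaled so that $\mu\Delta=\mathrm{id}$. Products of these algebras span a full sub-2-category equivalent to $\mathbf{Mod}(\mathcal A)$. Fact 1 now gives (a).

Finally, a Frobenius form on $L(\mathcal M)$ restricts to a Frobenius form on each factor in Fact 2. The functor $F$ carries the Nakayama automorphism of $L(\mathcal M)$ to the product of those of the factors. By Fact 3, $\theta_{L(\mathcal M)}=\mathrm{id}$ if and only if every $\underline{\operatorname{End}}(m)$ is symmetric. Letting $\mathcal M$ vary and applying Lemma 2.1 shows that (b) and (c) are equivalent. ∎

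For example, a pseudo-unitary fusion category has a spherical structure with positive dimensions [ENO, Proposition 8.23]. It satisfies (b), as do all of its Galois conjugates.

### 2.3. Subcategories and quotients

A tensor functor is *dominant* if every object of the target is a summand of an object in the image.

**Corollary 2.3.** *Suppose that $\mathcal A'$ has an extendable pivotal structure. Then so does a fusion category $\mathcal A$ in each of the following cases:*

1. *$\mathcal A$ is a fusion subcategory of $\mathcal A'$;*
2. *$\mathcal A$ is Morita equivalent to $\mathcal A'$;*
3. *there is a dominant tensor functor $\mathcal A'\to\mathcal A$.*

*Proof.* The first case follows from Theorem 1(b). In the second, $\mathbf{Mod}(\mathcal A)\simeq\mathbf{Mod}(\mathcal A')$.

In the third, [BN] provides a commutative algebra $R\in\mathcal Z(\mathcal A')$, connected and separable in $\mathcal A'$, such that $\mathcal A$ is the tensor category of $R$-modules in $\mathcal A'$. This is a full tensor subcategory of the category of $R$-bimodules. The latter is $\operatorname{End}(R)$ in $\mathbf{Mod}(\mathcal A')$, and so is Morita equivalent to $\mathcal A'$. Now apply the first two cases. ∎

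## 3. Modular categories and their Witt classes

### 3.1. Condensations

Let $\mathcal B$ be a nondegenerate braided fusion category. A connected *étale* (that is, commutative and separable) algebra $A\in\mathcal B$ determines a *condensation* $\mathcal B_A^{\mathrm{loc}}$, its category of local modules. If $\mathcal B$ is modular and $\theta_A=\mathrm{id}$, then $\mathcal B_A^{\mathrm{loc}}$ is modular with the inherited twist, and [KO]
$$\dim_{\mathcal B}M=\dim A\cdot\dim_{\mathcal B_A^{\mathrm{loc}}}M.\tag{1}$$

We will use the following observation twice. If $Q$ is a connected separable algebra in $\mathcal B_A^{\mathrm{loc}}$, then its underlying algebra in $\mathcal B$ is connected and separable. Indeed, $\hom_{\mathcal B}(\mathbf 1,Q)=\hom_A(A,Q)=\mathbb C$, and $\mathcal B_Q=(\mathcal B_A)_Q$ is semisimple.

Davydov, Nikshych and Ostrik classify the connected étale algebras in a product $\mathcal B_1\boxtimes\mathcal B_2$ of nondegenerate categories [DNO, §3]. Each is given by:

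- connected étale algebras $A_i\in\mathcal B_i$;
- fusion subcategories $\mathcal S_i\subset(\mathcal B_i)^{\mathrm{loc}}_{A_i}$;
- a braid-reversing equivalence $\phi:\mathcal S_1\to\mathcal S_2$.

As a module over $A_1\boxtimes A_2$, the algebra is
$$\bigoplus_{X\in\operatorname{Irr}\mathcal S_1}X^*\boxtimes\phi(X).\tag{2}$$
It is Lagrangian exactly when each $\mathcal S_i$ is the whole condensation.

**Theorem 2.** *The spherical structure of a modular category $\mathcal B$ is extendable if and only if:*

*(i) every connected étale algebra in $\mathcal B$ has trivial twist; and*

*(ii) every braided equivalence between two condensations of $\mathcal B$ preserves twists.*

*Proof.* We have $\mathcal Z(\mathcal B)\simeq\mathcal B\boxtimes\mathcal B^{\mathrm{rev}}$, with twist $\theta\boxtimes\theta^{-1}$. Its Lagrangian algebras correspond to triples $(A_1,A_2,\phi)$, where $\phi:\mathcal B_{A_1}^{\mathrm{loc}}\to\mathcal B_{A_2}^{\mathrm{loc}}$ is a braided equivalence.

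Such an algebra contains $A_1\boxtimes\mathbf 1$ and $\mathbf 1\boxtimes A_2$, so it can have trivial twist only if both $A_i$ do. In that case its twist on the summand $X^*\boxtimes\phi(X)$ is $\theta_X/\theta_{\phi(X)}$. Every connected étale $A$ occurs in the triple $(A,A,\mathrm{id})$. The result follows from Theorem 1(c). ∎

### 3.2. Anisotropic categories

A braided fusion category is *completely anisotropic* if its only connected étale algebra is $\mathbf 1$. Each Witt class has a unique completely anisotropic representative, obtained from any representative by condensing a maximal connected étale algebra [DMNO, §5].

Let $\mathcal K$ be nondegenerate and completely anisotropic, and let $G$ be its group of invertible objects. Write $q(g)$ for the self-braiding of $g\in G$, and $b(g,X)$ for its monodromy with a simple object $X$. The assignment $g\mapsto b(g,-)$ identifies $G$ with the character group of the universal grading of $\mathcal K$ [GN]. Hence two spherical structures differ by $b(J,-)$ for some $J\in G$ with $J^2=\mathbf 1$. For any spherical structure, $\theta_g=q(g)\dim g$.

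The form $q$ cannot be trivial on a nontrivial subgroup of $G$, since that subgroup would give an étale algebra. On the radical of $b|_{G\times G}$, the form $q$ is a $\{\pm1\}$-valued character. So this radical is either trivial or $\{\mathbf 1,f\}$ with $q(f)=-1$. In the second case we call $f$ the *radical fermion*.

**Definition 3.1.** A spherical structure is *even* if all invertible objects have dimension $1$.

**Lemma 3.2.** *Suppose that $\mathcal K$ has a spherical structure for which the radical fermion, if there is one, has dimension $1$. Then $\mathcal K$ has an even spherical structure.*

*Proof.* The character $\dim:G\to\{\pm1\}$ is trivial on the radical, so it equals $b(J,-)|_G$ for some $J\in G$. Then $J^2$ lies in the radical, and
$$q(J^2)=q(J)^4=b(J,J)^2=1.$$
Thus $J^2=\mathbf 1$. Multiplying the spherical structure by $b(J,-)$ makes it even. ∎

**Lemma 3.3.** *An even spherical structure on $\mathcal K$ is preserved by every braided autoequivalence.*

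*Proof.* Its pullback along an autoequivalence is again even. The two structures therefore differ by $b(J,-)$ with $J$ in the radical. Suppose that $J=f$ is the radical fermion.

Consider the Gauss sum $\tau=\sum_X(\dim X)^2\theta_X$, which is nonzero by modularity. Tensoring with $f$ permutes the simple objects with $b(f,X)=1$. It preserves their dimensions and negates their twists, so their total contribution to $\tau$ vanishes. Multiplying the twist by $b(f,-)$ therefore replaces $\tau$ by $-\tau$. But pulling back along an autoequivalence only reorders the terms of $\tau$, a contradiction. ∎

### 3.3. A subgroup of the Witt group

Let $\mathcal W$ be the Witt group of nondegenerate braided fusion categories. Let $\mathcal W^{\mathrm{piv}}\subset\mathcal W$ consist of the classes containing a modular category whose spherical structure is extendable.

**Theorem 3.** *A Witt class lies in $\mathcal W^{\mathrm{piv}}$ if and only if its completely anisotropic representative has an even spherical structure. The set $\mathcal W^{\mathrm{piv}}$ is a subgroup of $\mathcal W$. It is stable under Galois conjugation and contains every pseudo-unitary class.*

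*Proof.* An even structure on a completely anisotropic category is extendable, by Theorem 2 and Lemma 3.3.

Conversely, suppose that the spherical structure of $\mathcal B$ is extendable. A maximal connected étale algebra $A$ has trivial twist by Theorem 2, so $\mathcal K=\mathcal B_A^{\mathrm{loc}}$ is modular. If $\mathcal K$ has a radical fermion $f$, then $f$ generates a copy of $\mathbf{SVec}$, whose associator is trivial. So $\mathbf 1\oplus f$ is a connected separable algebra in $\mathcal K$, and hence in $\mathcal B$. By (1), its dimension in $\mathcal B$ is $(1+\dim f)\dim A$. Theorem 1(b) forces $\dim f=1$, and Lemma 3.2 applies. This proves the first assertion.

The set $\mathcal W^{\mathrm{piv}}$ is stable under Galois conjugation and under reversal of the braiding. It contains the pseudo-unitary classes by the example following Theorem 1. It remains to treat products.

Let $\mathcal K_1,\mathcal K_2$ be completely anisotropic with even structures. Let $A$ be a maximal connected étale algebra in their product, and let $\mathcal K$ be its condensation. Then $A$ has the form (2), with $A_1=A_2=\mathbf 1$ and $\mathcal S_i\subset\mathcal K_i$. Since $\mathcal K_1$ has no nontrivial Tannakian subcategory, Deligne's theorem [De] shows that each of its symmetric subcategories is $\mathbf{Vec}$ or $\mathbf{SVec}$. We apply this to the Müger centre of $\mathcal S_1$.

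*Case 1: the centre is $\mathbf{Vec}$.* Then $\mathcal K_i\simeq\mathcal S_i\boxtimes\mathcal S_i'$, where the prime denotes the centralizer [Mü]. The algebra $A$ is Lagrangian in $\mathcal S_1\boxtimes\mathcal S_2$. So $\mathcal K\simeq\mathcal S_1'\boxtimes\mathcal S_2'$, which has an even structure by restriction.

*Case 2: the centre is $\mathbf{SVec}$,* generated by a fermion $e$. We first show that $\theta_A=\mathrm{id}$.

The twist on the summand $X^*\boxtimes\phi(X)$ is $\chi(X)=\theta_X\theta_{\phi(X)}$. This is the ratio of two ribbon structures on $\mathcal S_1$, so it is a $\{\pm1\}$-valued grading character. By evenness, $\chi(g)=q(g)\,q(\phi(g))=1$ for every invertible $g$.

Suppose that $\chi\neq1$. Let $\mathcal S^0\subset\mathcal S_1$ be its kernel, which has index $2$ and contains $e$. Let $\mathcal T$ be the centralizer of $\mathcal S^0$ in $\mathcal S_1$. The centralizer formula [DGNO, §3] gives
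$$\operatorname{FPdim}\mathcal T=\frac{\operatorname{FPdim}\mathcal S_1}{\operatorname{FPdim}\mathcal S^0}\cdot\operatorname{FPdim}(\mathcal S^0\cap\mathbf{SVec})=4.$$
Tensoring with $e$ negates twists in $\mathcal S_1$, so it fixes no simple object. It follows that $\mathcal T$ has four invertible simple objects. All of them lie in $\mathcal S^0$, and so $\mathcal T$ is symmetric. This is impossible, since $\mathcal T$ is neither $\mathbf{Vec}$ nor $\mathbf{SVec}$. Hence $\theta_A=\mathrm{id}$, and $\mathcal K$ is modular.

The object $e\boxtimes\mathbf 1$ centralizes $A$. Its free module $\bar e$ is therefore an invertible object of $\mathcal K$, with
$$\bar e^2=\mathbf 1,\qquad q(\bar e)=-1,\qquad\dim\bar e=1.$$
If $\mathcal K$ has a radical fermion $f$, then $(f\bar e)^2=\mathbf 1$ and $q(f\bar e)=1$. Anisotropy forces $f=\bar e$, so $\dim f=1$. By Lemma 3.2, $\mathcal K$ has an even structure. ∎

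## 4. Non-pivotal fusion 2-categories

### 4.1. Free fermions

Let $\mathcal E_n$ be the unitary modular category of the affine Lie algebra of $\mathfrak g=\mathfrak{sp}_{2n}$ at the dual Coxeter level $n+1$. We take $n\equiv3\pmod4$, so that $N=\dim\mathfrak g=n(2n+1)$ is odd.

The adjoint representation gives a conformal embedding into $\mathfrak{so}_N$ at level $1$. Hence there is a connected étale algebra $A_n\in\mathcal E_n$ whose condensation $\mathcal I_N$ is the category of $\mathfrak{so}_N$ at level $1$ [KO, HKL, DMNO]. This is an Ising category. Its simple objects $\mathbf 1,\psi,\sigma$ have Frobenius–Perron dimensions $1,1,\sqrt2$.

Up to monoidal equivalence there are two Ising fusion categories, distinguished by the Tambara–Yamagami parameter $\pm1/\sqrt2$ [TY]. For $\mathcal I_N$ the sign is $(-1)^{(N^2-1)/8}$ [Ki]. It is therefore negative when $n\equiv3\pmod8$ and positive when $n\equiv7\pmod8$.

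The category $\mathcal E_n$ has exactly two invertible objects [Fu]. By [GN], its universal grading is thus the grading by weights modulo roots.

The three simple objects of $\mathcal I_N$, regarded as objects of $\mathcal E_n$, all lie in the trivial component. Indeed, $\mathbf 1\oplus\psi$ is the Neveu–Schwarz Fock space of $\mathfrak g$-valued fermions, whose weights are sums of roots. The object $\sigma$ is the Ramond Fock space, whose weights are congruent to $\rho=(n,n-1,\dots,1)$ modulo roots. Since $n(n+1)/2$ is even, $\rho$ lies in the root lattice.

### 4.2. The examples

Fix an automorphism $\gamma$ of $\mathbb C$ with $\gamma(\sqrt2)=-\sqrt2$.

**Theorem 4.** *Let $m\equiv3$ and $n\equiv7\pmod8$, and set $\mathcal B=\mathcal E_m\boxtimes\mathcal E_n^\gamma$. Then $\mathbf{Mod}(\mathcal E_m)$ and $\mathbf{Mod}(\mathcal E_n^\gamma)$ are planar pivotal, but their Deligne product $\mathbf{Mod}(\mathcal B)$ has no planar pivotal structure. In particular, it is a fusion 2-category with no pivotal or spherical structure.*

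*Proof.* Give $\mathcal E_m$ its positive spherical structure, and give $\mathcal E_n^\gamma$ the conjugate of the positive one. Both satisfy Theorem 1(b), which proves the first claim.

Condensing $A_m\boxtimes A_n^\gamma$ in $\mathcal B$ gives $\mathcal I\boxtimes\mathcal I'$, where both factors are Ising categories. The parameter of $\mathcal I$ is $-1/\sqrt2$, and that of $\mathcal I'$ is $\gamma(1/\sqrt2)=-1/\sqrt2$. So the two are monoidally equivalent.

Since $\mathcal I$ is braided, we may identify $\mathcal I'$ with the monoidal opposite of $\mathcal I$. This makes $\mathcal I$ an indecomposable module category over $\mathcal I\boxtimes\mathcal I'$. The internal endomorphism algebra of its unit is the connected separable algebra
$$Q=(\mathbf 1\boxtimes\mathbf 1)\oplus(\psi\boxtimes\psi')\oplus(\sigma\boxtimes\sigma').$$
By §3.1, $Q$ is also a connected separable algebra in $\mathcal B$.

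Put $a=\operatorname{FPdim}A_m$ and $a'=\operatorname{FPdim}A_n$. For the product spherical structure,
$$\dim_{\mathcal B}Q=a\,\gamma(a')+a\,\gamma(a')+\sqrt2\,a\cdot\gamma(\sqrt2\,a')=0.$$

Any other pivotal structure on $\mathcal B$ differs from this one by a character of the universal grading. By §4.1, $Q$ lies in the trivial component. So $\dim Q=0$ for every pivotal structure, and Theorem 1 shows that none is extendable. ∎

The category $\mathcal B$ is modular, so its one-object delooping is a spherical prefusion 2-category [DR]. The completion of that delooping is $\mathbf{Mod}(\mathcal B)$. Thus sphericality can be lost under completion.

For a fusion 2-category $\mathfrak C$, write $\Omega\mathfrak C$ for the braided fusion category of endomorphisms of its unit.

**Corollary 4.1.** *Let $\mathcal B$ be as in Theorem 4.*

1. *If $\Omega\mathfrak C$ contains $\mathcal B$, or admits a dominant tensor functor to $\mathcal B$, then $\mathfrak C$ has no planar pivotal structure.*
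2. *Every Witt class contains a braided fusion category $\mathcal D$ for which $\mathbf{Mod}(\mathcal D)$ has no planar pivotal structure.*

*Proof.* The component of the unit in $\mathfrak C$ is $\mathbf{Mod}(\Omega\mathfrak C)$. A planar pivotal structure on $\mathfrak C$ would therefore give an extendable structure on $\Omega\mathfrak C$. Corollary 2.3 would then give one on $\mathcal B$, contradicting Theorem 4.

For the second statement, start from any representative $\mathcal D_0$ of the class, and apply the first to $\mathcal D=\mathcal D_0\boxtimes\mathcal B\boxtimes\mathcal B^{\mathrm{rev}}$. ∎

**Remark 4.2.** By Theorem 3, the class of $\mathcal B$ nevertheless lies in $\mathcal W^{\mathrm{piv}}$. So does the class of any product of Galois conjugates of pseudo-unitary modular categories. For all of these, planar pivotality is restored by passing to the completely anisotropic representative. We do not know whether $\mathcal W^{\mathrm{piv}}=\mathcal W$. ◇
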